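\documentclass[11pt]{amsart}

\def\R{{\mathbb {R}}}
\def\A{{\mathcal {A}}}
\def\Aint{{\mathcal {A}_{\rm int}}}
\def\Sint{{\overline{S}_{\rm int}}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Critical Sobolev extremals by truncation]{Extremals for the critical Sobolev embedding in variable exponent spaces: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez Bonder, Saintier and Silva that the best constant of the critical Sobolev embedding with variable exponents is attained when it lies below the localized constants. The proof rests on a truncation and on two Minkowski-type inequalities for the Luxemburg norm. It uses neither the Concentration--Compactness Theorem nor the Brezis--Lieb lemma.
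\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the attainment of the best constant
\begin{equation}\label{defS}
S=S(p(\cdot),q(\cdot),\Omega)=\inf_{0\ne v\in W^{1,p(x)}_0(\Omega)}\frac{\|\nabla v\|_{L^{p(x)}(\Omega)}}{\|v\|_{L^{q(x)}(\Omega)}}.
\end{equation}
A function that realizes the infimum is called an {\em extremal}. Throughout, $\Omega\subset\R^N$ is open and bounded, and $p,q\in C(\overline\Omega)$ satisfy $p>1$ and $1\le q\le p^*$ on $\overline\Omega$, where
$$
p^*(x)=\frac{Np(x)}{N-p(x)}\ \text{ if } p(x)<N,\qquad p^*(x)=\infty\ \text{ otherwise}.
$$
We write $p^+=\sup_\Omega p$ and $q^-=\inf_\Omega q$.

If $q<p^*$ on $\overline\Omega$, the embedding is compact and the direct method produces an extremal. Compactness can survive when $q$ touches $p^*$ on a small set at a suitable rate \cite{MOSS}, but in general it is lost. For the general case, Fern\'andez Bonder, Saintier and Silva \cite{FBSS1} found an existence criterion that compares $S$ with its localized versions. Our purpose is to give an elementary proof of their result.

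The statements involve the following objects.
\begin{itemize}
\item The critical set and the part of it inside $\Omega$,
$$
\A=\{x\in\overline\Omega\colon q(x)=p^*(x)\},\qquad \Aint=\A\cap\Omega .
$$
\item The localized constants
$$
\overline S_x=\sup_{\varepsilon>0}S(p(\cdot),q(\cdot),\Omega\cap B_\varepsilon(x)),\qquad x\in\overline\Omega .
$$
\item Their lower bounds
$$
\overline S=\inf_{x\in\A}\overline S_x,\qquad \Sint=\inf_{x\in\Aint}\overline S_x .
$$
\item The Euclidean constants
$$
K_r^{-1}=\inf_{0\neq v\in C^\infty_c(\R^N)}\frac{\|\nabla v\|_{L^r(\R^N)}}{\|v\|_{L^{r^*}(\R^N)}},\qquad 1<r<N .
$$
\end{itemize}

We prove the two main theorems of \cite{FBSS1} in the following form.

\begin{teo}\label{bounds}
Suppose that $p$ and $q$ have a modulus of continuity $\rho$ with $\rho(t)\log(1/t)\to0$ as $t\to0+$, and that $\Aint\ne\emptyset$. Let $r_-=\inf_{\Aint}p$ and $r_+=\sup_{\Aint}p$. Then
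$$
S\le\overline S\le\Sint\le\inf_{r_-\le r\le r_+}K_r^{-1}.
$$
\end{teo}

\begin{teo}\label{extremal}
Suppose that $p^+\le q^-$. If $S<\overline S$, then \eqref{defS} has an extremal.
\end{teo}

Two comments on the statements are in order. First, Theorem \ref{extremal} asks only for continuity of the exponents. It includes the case $p^+=q^-$, which is allowed in the statement in \cite{FBSS1}, although the convexity step there assumes $p^+<q^-$.

Second, a minimizing sequence can concentrate at $\partial\Omega$, so critical points on the boundary have to be counted. In \cite{FBSS1} the critical set is written as a subset of $\Omega$ and the boundary is not discussed. We follow the restatement of the theorem by the same authors in \cite[Section 1.2]{FBSS3}, where $\A\subset\overline\Omega$ and $\overline S_x$ are defined as above. This reading is forced: with $\Sint$ in place of $\overline S$, Theorem \ref{extremal} is false even for a convex domain, as we show in Section 5.

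\medskip

The proof in \cite{FBSS1} starts from the variable exponent version \cite{FBS,Fu} of Lions' Concentration--Compactness Theorem \cite{Lions}. It sharpens the constants at the atoms of the limit measures, and then applies a convexity argument from \cite{LPT}. The later treatments that we know of, for the critical equation \cite{FBSS2}, for traces \cite{FBSS4} and by $\Gamma$-convergence \cite{FBSS3}, also go through these measures.

For the constant exponent $p=2$ there is a shorter argument, due to Lieb \cite[Lemma 1.2]{BN}. One writes $u_n=u+(u_n-u)$ and uses orthogonality and the Brezis--Lieb lemma \cite{BL}. For $p\ne2$, weak convergence does not split the gradient term in this way. Dietze and Nam \cite{DN} deal with this for constant exponents in $\R^N$ by a simplified concentration--compactness argument.

We cut $u_n$ at a large height instead. The two pieces have gradients that live on disjoint sets, and the upper piece tends to zero in $L^{p(x)}$, so it obeys the Sobolev inequality with nearly the constant $\overline S$. To add up the pieces we take a number $s$ with $p^+\le s\le q^-$. Then $\|\cdot\|_{L^{q(x)}}^s$ is subadditive and $\|\cdot\|_{L^{p(x)}}^s$ is superadditive under partitions of unity. This one fact gives both the localization in space and the splitting in height, and no limit measure appears.

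The tools themselves are classical. The two inequalities express the $s$-convexity and $s$-concavity of Banach lattices \cite[Section 1.d]{LT}. Proposition \ref{aubin} adapts Aubin's partition of unity argument \cite{Aubin}. Truncation at slowly increasing heights is familiar from decomposition lemmas such as \cite{FMP}, and truncations were used in critical quasilinear problems in \cite{VW}. The final comparison is modelled on Lieb's, and the test functions for Theorem \ref{bounds} are those of \cite{FBSS1}.

\subsection*{Organization of the paper}
Section 2 lists the standard facts that we use. Section 3 proves the Minkowski-type inequalities and a Sobolev inequality with constant close to $\overline S$. Section 4 proves Theorems \ref{bounds} and \ref{extremal}. Section 5, on which the proofs do not depend, contains the example about the boundary.

\section{Preliminaries on variable exponent spaces}

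The facts in this section can be found in \cite{DHHR,FZ,KR}. For a bounded exponent $r\ge1$, constant or not, we abbreviate the Luxemburg norm as
$$
\|f\|_r=\|f\|_{L^{r(x)}(\Omega)}=\inf\Big\{t>0\colon\int_\Omega|f/t|^{r(x)}\,dx\le1\Big\}.
$$
If $0\ne f\in L^{r(x)}(\Omega)$, the integral is strictly decreasing in $t$ and equals $1$ at $t=\|f\|_r$. Also, $\|f_n\|_r\to0$ if and only if $\int_\Omega|f_n|^{r(x)}dx\to0$. Dominated convergence and Fatou's lemma hold for these norms, and $\|f\|_p\le C\|f\|_q$ when $p\le q$.

The space $W^{1,p(x)}_0(\Omega)$ is the closure of $C^\infty_c(\Omega)$ for the norm $\|v\|_p+\|\nabla v\|_p$. It is reflexive, and it contains the Lipschitz functions with compact support in $\Omega$. Its elements are extended by zero outside $\Omega$. By density and Fatou's lemma, the infimum in \eqref{defS} can be taken over $C_c^\infty(\Omega)$.

The only compactness theorem that we need is the subcritical one.

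\begin{prop}\label{rellich}
Let $U\subset\Omega$ be open and let $r\in C(\overline U)$ satisfy $1\le r<p^*$ on $\overline U$. Then $W^{1,p(x)}_0(U)$ embeds compactly in $L^{r(x)}(U)$.
\end{prop}

This follows from the Rellich--Kondrachov theorem, because $\overline U$ is covered by finitely many balls on each of which there are constants $\alpha,\beta$ with $1\le\alpha\le p$ and $r\le\beta<\alpha^*$.

\section{Localization of the Sobolev inequality}

\begin{lema}\label{mink}
Let $p^+\le s\le q^-$, and let $\eta_1,\dots,\eta_m\ge0$ be measurable functions with $\sum_j\eta_j^s=1$ in $\Omega$. Then, for $f\in L^{q(x)}(\Omega)$ and $g\in L^{p(x)}(\Omega)$,
$$
\|f\|_q^s\le\sum_j\|\eta_jf\|_q^s\qquad\text{and}\qquad\sum_j\|\eta_jg\|_p^s\le\|g\|_p^s .
$$
\end{lema}

\begin{proof}
Let $f\ne0$. Put $\lambda_j=\|\eta_jf\|_q$ and $\lambda=(\sum_j\lambda_j^s)^{1/s}$, and discard the indices with $\lambda_j=0$. Then
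$$
\Big|\frac f\lambda\Big|^s=\sum_j\Big(\frac{\lambda_j}{\lambda}\Big)^s\,\Big|\frac{\eta_jf}{\lambda_j}\Big|^s
$$
is a convex combination. Since $t\mapsto t^{q(x)/s}$ is convex,
$$
\int_\Omega\Big|\frac f\lambda\Big|^{q(x)}dx\le\sum_j\Big(\frac{\lambda_j}{\lambda}\Big)^s\int_\Omega\Big|\frac{\eta_jf}{\lambda_j}\Big|^{q(x)}dx=1,
$$
that is, $\|f\|_q\le\lambda$. With $g,p$ in place of $f,q$, the function $t\mapsto t^{p(x)/s}$ is concave and the inequality is reversed.
\end{proof}

\begin{prop}\label{aubin}
Suppose that $p^+\le q^-$ and $0<\sigma<\overline S$. Then there is a constant $C$ such that
$$
\sigma\|v\|_q\le\|\nabla v\|_p+C\|v\|_p
$$
for every Lipschitz function $v$ with compact support in $\Omega$.
\end{prop}

\begin{proof}
We first note that $\overline S_x=\infty$ for $x\in\overline\Omega\setminus\A$. Otherwise there would be $v_n\in C^\infty_c(\Omega\cap B_{1/n}(x))$ with $\|v_n\|_q=1$ and $\|\nabla v_n\|_p$ bounded. As $v_n\to0$ a.e., this contradicts Proposition \ref{rellich} on $\Omega\cap B_\varepsilon(x)$ for small $\varepsilon$.

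Thus $\overline S_x>\sigma$ for all $x\in\overline\Omega$, and we can cover $\overline\Omega$ by balls $B^1,\dots,B^m$ with $S(p(\cdot),q(\cdot),\Omega\cap B^j)>\sigma$. Take $0\le\psi_j\in C^\infty_c(B^j)$ with $\sum_j\psi_j>0$ on $\overline\Omega$. Let $s=p^+$ and $\eta_j=\psi_j(\sum_i\psi_i^s)^{-1/s}$. These functions are $C^1$ near $\overline\Omega$, and $\sum_j\eta_j^s=1$. Since $\eta_jv$ has compact support in $\Omega\cap B^j$,
$$
\sigma\|\eta_jv\|_q\le\|\nabla(\eta_jv)\|_p\le\|\eta_j\nabla v\|_p+C\|v\|_p .
$$
Now take the $\ell^s$ norm in $j$ and use both halves of Lemma \ref{mink}:
\[
\sigma\|v\|_q\le\Big(\sum_j\|\eta_j\nabla v\|_p^s\Big)^{1/s}+Cm^{1/s}\|v\|_p\le\|\nabla v\|_p+Cm^{1/s}\|v\|_p .\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{bounds}}

The upper bound comes from rescaling a fixed function.

\begin{lema}\label{scaling}
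Let $p,q$ have a modulus of continuity as in Theorem \ref{bounds}, and let $x_0\in\A$. Suppose that, for some bounded open set $V\ne\emptyset$, we have $x_0+\lambda V\subset\Omega$ for all small $\lambda>0$. Then $\overline S_{x_0}\le K_{p(x_0)}^{-1}$.
\end{lema}

\begin{proof}
Write $p_0=p(x_0)$ and $q_0=p_0^*=q(x_0)$. For $0\ne v\in C^\infty_c(V)$, let $v_\lambda(x)=\lambda^{-N/q_0}v((x-x_0)/\lambda)$. For each $t>0$, as $\lambda\to0$,
$$
\int_\Omega\Big|\frac{v_\lambda}{t}\Big|^{q(x)}dx=\int_V\lambda^{\frac N{q_0}(q_0-q(x_0+\lambda y))}\Big|\frac{v(y)}t\Big|^{q(x_0+\lambda y)}dy\to\int_V\Big|\frac vt\Big|^{q_0}dy,
$$
because the power of $\lambda$ tends to $1$ uniformly, by the assumption on $\rho$. Taking $t$ on either side of $\|v\|_{L^{q_0}(V)}$ shows that $\|v_\lambda\|_q\to\|v\|_{L^{q_0}(V)}$. Since $N/q_0+1=N/p_0$, the same computation gives $\|\nabla v_\lambda\|_p\to\|\nabla v\|_{L^{p_0}(V)}$.

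The support of $v_\lambda$ shrinks to $x_0$, so $\overline S_{x_0}\le\|\nabla v\|_{L^{p_0}(V)}/\|v\|_{L^{q_0}(V)}$. The infimum of this quotient over $C^\infty_c(V)$ is $K_{p_0}^{-1}$, by invariance under translations and dilations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
The first two inequalities hold because an infimum over a smaller set is larger. Lemma \ref{scaling} applies at every point of $\Aint$, so $\Sint\le\inf_{x\in\Aint}K^{-1}_{p(x)}$.

The set $p(\Aint)$ need not be an interval, so one more remark is needed. By the P\'olya--Szeg\H{o} inequality, $K_r$ can be computed on radial functions \cite{Talenti}. It is therefore the norm of the positive linear operator $f\mapsto\int_{|x|}^\infty f(\tau)\,d\tau$ from $L^r((0,\infty),|\mathbb S^{N-1}|\tau^{N-1}d\tau)$ to $L^{r^*}(\R^N)$. Since $1/r^*=1/r-1/N$, the Riesz--Thorin theorem shows that $\log K_r$ is a convex, hence continuous, function of $1/r\in(1/N,1)$.

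As $q$ is bounded, $[r_-,r_+]\subset(1,N)$. So $K_r^{-1}$ attains its minimum over $[r_-,r_+]$ at an endpoint. Both endpoints are limits of values $p(x)$ with $x\in\Aint$, and the last inequality follows.
\end{proof}

\subsection{Proof of Theorem \ref{extremal}}

Let $s=p^+$ and fix $\sigma$ with $S<\sigma<\overline S$. Take $u_n\in C^\infty_c(\Omega)$ with $\|u_n\|_q=1$ and $\|\nabla u_n\|_p\to S$. By reflexivity and Proposition \ref{rellich}, we may assume that $u_n\to u$ weakly in $W^{1,p(x)}_0(\Omega)$, strongly in $L^{p(x)}(\Omega)$ and a.e. Then $\|\nabla u\|_p\le S$, and $\|u\|_q\le1$ by Fatou's lemma. It is enough to show that $\|u\|_q\ge1$.

Let $T_k(t)=\max\{-k,\min\{t,k\}\}$. By dominated convergence in $L^{q(x)}(\Omega)$, we have $T_k(u_n)\to T_k(u)$ for each fixed $k$, and $T_k(u)\to u$ as $k\to\infty$. Choose $n_1<n_2<\cdots$ with $\|T_k(u_{n_k})-T_k(u)\|_q\le1/k$, and rename $u_{n_k}$ as $u_k$. Then
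$$
w_k:=T_k(u_k)\to u\quad\text{in }L^{q(x)}(\Omega).
$$
Put $z_k=u_k-w_k$ and $E_k=\{|u_k|>k\}$. Both $u_k$ and $w_k$ tend to $u$ in $L^{p(x)}(\Omega)$, and $|E_k|\le1/k$. Hence
\begin{equation}\label{errors}
\|z_k\|_p\to0,\qquad\|\chi_{E_k}w_k\|_q\le\|w_k-u\|_q+\|\chi_{E_k}u\|_q\to0 .
\end{equation}

The functions $w_k$ and $z_k$ are Lipschitz with compact support in $\Omega$, and $\nabla w_k=\chi_{\Omega\setminus E_k}\nabla u_k$, $\nabla z_k=\chi_{E_k}\nabla u_k$ a.e. Lemma \ref{mink}, with $\eta_1=\chi_{\Omega\setminus E_k}$ and $\eta_2=\chi_{E_k}$, gives
\begin{gather}
1=\|u_k\|_q^s\le\|w_k\|_q^s+\big(\|z_k\|_q+\|\chi_{E_k}w_k\|_q\big)^s,\label{splitq}\\
\|\nabla w_k\|_p^s+\|\nabla z_k\|_p^s\le\|\nabla u_k\|_p^s.\label{splitp}
\end{gather}
In \eqref{splitp} we have $\|\nabla w_k\|_p\ge S\|w_k\|_q$ by the definition of $S$, and $\|\nabla z_k\|_p\ge\sigma\|z_k\|_q-C\|z_k\|_p$ by Proposition \ref{aubin}.

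Let $a=\|u\|_q$, and let $b$ be an accumulation point of the numbers $\|z_k\|_q\le1$. By \eqref{errors}, the limits of \eqref{splitq} and \eqref{splitp} yield
$$
1\le a^s+b^s\qquad\text{and}\qquad S^sa^s+\sigma^sb^s\le S^s .
$$
Together they give $(\sigma^s-S^s)\,b^s\le0$. So $b=0$ and $a\ge1$, and $u$ is an extremal.\qed

\section{On the critical points that lie on the boundary}

We show here that the condition $S<\Sint$ does not guarantee an extremal. Let $N=3$ and $\Omega=(0,4)\times D_\delta$, where $D_\delta\subset\R^2$ is the disc of radius $\delta\le1$ centered at the origin. Let $p$ and $q$ depend only on $x_1$ and be affine between the following values:
$$
\begin{array}{c|ccccc}
x_1&0&1&2&3&4\\ \hline
p&2&2&3/2&3/2&3/2\\
q&6&5/2&5/2&3&5/2
\end{array}
$$
The exponents are Lipschitz, $p^+<q^-$, and $q\le p^*$ with equality exactly where $x_1=0$ or $x_1=3$.

\begin{prop}
For small $\delta$ we have $S=K_2^{-1}<\Sint$, and there is no extremal.
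\end{prop}

\begin{proof}
We use two known results. Talenti's formula \cite{Talenti} gives
$$
K_2^{-2}=3(\pi/2)^{4/3}<6,\qquad K_{3/2}^{-1}=(18\pi)^{1/3}>3 .
$$
The Brezis--Nirenberg inequality \cite[Section 1]{BN} states that, for $f\in H^1_0(\Omega)$,
\begin{equation}\label{BNineq}
\|\nabla f\|_2^2\ge K_2^{-2}\|f\|_6^2+\Lambda\|f\|_2^2,\qquad\Lambda=\frac{\pi^2}4\Big(\frac{3|\Omega|}{4\pi}\Big)^{-2/3}.
\end{equation}

Lemma \ref{scaling}, with $x_0=0$ and $V=\Omega$, gives $S\le K_2^{-1}$. On a small neighborhood $U$ of a point $x$ with $x_1=3$ we have $p=3/2$ and $|f|^{q}\le|f|^3+1$. So $\|f\|_q\le(1-|U|)^{-1/3}\|f\|_3$ for $f$ supported in $U$, and $\overline S_x\ge K_{3/2}^{-1}>3$. In particular $\Sint>3>K_2^{-1}$. It now suffices to prove that, for small $\delta$,
\begin{equation}\label{gap}
\|\nabla v\|_p^2\ge K_2^{-2}\|v\|_q^2+\|v\|_p^2\qquad\text{for all }v\in C^\infty_c(\Omega),
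\end{equation}
because this inequality extends to $W^{1,p(x)}_0(\Omega)$ by density.

Choose smooth functions $\eta_1,\eta_2\ge0$ of $x_1$ with $\eta_1^2+\eta_2^2=1$, $\eta_1=0$ for $x_1\ge1$ and $\eta_2=0$ for $x_1\le2/3$. Set $v_j=\eta_jv$. Below, $C$ is independent of $v$ and $\delta$.

On the support of $\eta_1$ we have $p=2$, and integration by parts gives
$$
\|\eta_1\nabla v\|_p^2=\|\nabla v_1\|_2^2+\int_\Omega v^2\eta_1\Delta\eta_1\,dx .
$$
From $|f|^q\le|f|^6+|f|^2$ we get $\|f\|_q^2\le\|f\|_6^2+\|f\|_2^2$, by normalizing the right-hand side to $1$. Thus \eqref{BNineq} implies
\begin{equation}\label{piece1}
K_2^{-2}\|v_1\|_q^2+\Lambda\|v_1\|_p^2\le\|\eta_1\nabla v\|_p^2+C\|v\|_p^2 .
\end{equation}

For $v_2$ we apply Proposition \ref{aubin} with $\sigma=3$ on the fixed cylinder $(1/2,4)\times D_1$, all of whose critical points have $x_1=3$. We also have $\|v_2\|_p\le2\delta\|\nabla v_2\|_p$, by the one-dimensional Poincar\'e inequality in $x_2$, a direction in which $p$ is constant. So both $3\|v_2\|_q$ and $\|v_2\|_p/(2\delta)$ are at most $\|\eta_2\nabla v\|_p+C\|v\|_p$. The square of this bound is at most $\frac98(\|\eta_2\nabla v\|_p^2+C\|v\|_p^2)$. Averaging the two squared estimates with weights $3/4$ and $1/4$, we obtain
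\begin{equation}\label{piece2}
6\|v_2\|_q^2+\frac{1}{18\delta^2}\|v_2\|_p^2\le\|\eta_2\nabla v\|_p^2+C\|v\|_p^2 .
\end{equation}

Add \eqref{piece1} and \eqref{piece2}, and use Lemma \ref{mink} with $s=2$ together with $\|v\|_p\le\|v_1\|_p+\|v_2\|_p$. The result is
$$
K_2^{-2}\|v\|_q^2+\Big(\frac12\min\Big\{\Lambda,\frac1{18\delta^2}\Big\}-C\Big)\|v\|_p^2\le\|\nabla v\|_p^2 .
$$
Since $\Lambda\to\infty$ as $\delta\to0$, this proves \eqref{gap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

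\bibitem{VW} S. de Valeriola and M. Willem, \emph{On some quasilinear critical problems}, Adv. Nonlinear Stud. \textbf{9} (2009), 825--836.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{DN} C. Dietze and P. T. Nam, \emph{Minimizing sequences of Sobolev inequalities revisited}, arXiv:2412.08616.

\bibitem{FZ} X. Fan and D. Zhao, \emph{On the spaces $L^{p(x)}(\Omega)$ and $W^{m,p(x)}(\Omega)$}, J. Math. Anal. Appl. \textbf{263} (2001), 424--446.

\bibitem{FBSS1} J. Fern\'andez Bonder, N. Saintier and A. Silva, \emph{On the Sobolev embedding theorem for variable exponent spaces in the critical range}, J. Differential Equations \textbf{253} (2012), 1604--1620; arXiv:1111.6952.

\bibitem{FBSS2} J. Fern\'andez Bonder, N. Saintier and A. Silva, \emph{Existence of solution to a critical equation with variable exponent}, Ann. Acad. Sci. Fenn. Math. \textbf{37} (2012), 579--594.

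\bibitem{FBSS4} J. Fern\'andez Bonder, N. Saintier and A. Silva, \emph{On the Sobolev trace theorem for variable exponent spaces in the critical range}, arXiv:1301.2961.

\bibitem{FBSS3} J. Fern\'andez Bonder, N. Saintier and A. Silva, \emph{A Gamma convergence approach to the critical Sobolev embedding in variable exponent spaces}, arXiv:1310.4800.

\bibitem{FBS} J. Fern\'andez Bonder and A. Silva, \emph{The concentration-compactness principle for variable exponent spaces and applications}, arXiv:0906.1922.

\bibitem{FMP} I. Fonseca, S. M\"uller and P. Pedregal, \emph{Analysis of concentration and oscillation effects generated by gradients}, SIAM J. Math. Anal. \textbf{29} (1998), 736--756.

\bibitem{Fu} Y. Fu, \emph{The principle of concentration compactness in $L^{p(x)}$ spaces and its application}, Nonlinear Anal. \textbf{71} (2009), 1876--1892.

\bibitem{KR} O. Kov\'a\v{c}ik and J. R\'akosn\'{\i}k, \emph{On spaces $L^{p(x)}$ and $W^{k,p(x)}$}, Czechoslovak Math. J. \textbf{41} (1991), 592--618.

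\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II: Function spaces}, Springer, 1979.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.

\bibitem{LPT} P.-L. Lions, F. Pacella and M. Tricarico, \emph{Best constants in Sobolev inequalities for functions vanishing on some part of the boundary and related questions}, Indiana Univ. Math. J. \textbf{37} (1988), 301--324.

\bibitem{MOSS} Y. Mizuta, T. Ohno, T. Shimomura and N. Shioji, \emph{Compact embeddings for Sobolev spaces of variable exponents and existence of solutions for nonlinear elliptic problems involving the $p(x)$-Laplacian and its critical exponent}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 115--130.

\bibitem{Talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

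\end{thebibliography}

\end{document}
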